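# Long-Run Average Behavior of Pushdown Vector Addition Systems over the Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integer-valued pushdown vector addition system with states (pushdown VASS) has finitely many states, a stack, and counters that range over the integers. It models a recursive program with global integer variables. Each configuration is charged a linear combination of the counter values, with coefficients that depend on the state. For this model we show that (a) the optimal long-run average cost over all infinite computations is computable, and it is rational and attained whenever it is finite, and (b) the minimal total cost of a finite computation is computable. Result (b) is an instance of a general theorem: the minimum of a quadratic cost over a context-free language is computable. The known reduction to integer quadratic programming describes optimal paths by finitely many templates, and with a stack no such description exists. We recover one by adding priced *virtual pumps* to the grammar, and we prove that at some finite price they stop being useful.

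## 1 Introduction

*Pushdown VASS.* A vector addition system with states (VASS) is a finite automaton whose transitions add fixed vectors to a tuple of counters. It is integer-valued if the counters may become negative. A pushdown VASS also has a stack. Integer-valued pushdown VASS are a standard model of recursive programs with numerical data, and their reachability problem is decidable [10].

*Long-run average property.* Chatterjee, Henzinger and Otop [2] introduced costs that depend linearly on the counter values, and asked how low the long-run average cost can be. Such costs are unbounded. The cost accumulated along a path is quadratic in its length, and it depends on the order of the transitions.

*Previous results.* For integer-valued VASS without a stack, [2] shows that the threshold problem is NP-complete over *regular* (lasso-shaped) computations. Arbitrary computations are left open there. For natural-valued counters the problem is undecidable [2]. With a stack, algorithms are known for weights on transitions [4] and for non-negative prices of stack symbols [11]. To our knowledge, no algorithm was known for a stack together with general counter-dependent costs.

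*Motivating examples.* First, consider a recursive service that buys and sells several resources. Its net positions can have either sign, and the rate charged for each position depends on the procedure being executed. Second, consider a system with one queue that can be tested for emptiness and with any number of integer balances. The queue is kept on the stack and mirrored in a counter, so that it can be charged too.

*Our contributions.*

1. For integer-valued pushdown VASS with a Büchi condition and general cost functions, the optimal long-run average over **all** computations is computable. Hence the average-value and the finite-value problems are decidable (Theorem 2).
2. The minimum of a quadratic cost over a context-free language is computable (Theorem 3). This gives the optimal total cost in pushdown VASS. It also decides half-space reachability for context-free subsets of the Heisenberg groups.

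Theorem 2 covers the one-player limit-inferior problems of [4, 11], and the non-regular problems left open in [2]. It concerns decidability only: we obtain no complexity bound.

*Related works.* Average-energy objectives [1] correspond to one counter and a state-independent cost. Separate averages for several counters, without a stack, are studied in [3]. Half-space reachability for finitely generated subsemigroups of Heisenberg groups was solved by Colcombet, Ouaknine, Semukhin and Worrell [6]. Bounded descriptions of rational subsets and submonoids of these groups appear in [13, 14].

From [2] we take the use of templates and of integer quadratic programming, and the grouping of equal cycles, which is our transfer (T1). Replacing a constraint by a sufficiently large finite price is the exact-penalty idea of Zangwill [15].

## 2 Preliminaries

### 2.1 Pushdown VASS

An *integer-valued pushdown VASS* $\mathcal A$ of dimension $k$ is a pushdown automaton with Büchi acceptance in which every transition $e$ carries an update $\mathrm{Gain}(e)\in\mathbb Z^k$. A *computation* is an infinite accepting run. The counters start at $\vec 0$, and each transition adds its update to them.

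A *cost function* is given by a labeling $l$ of the states with vectors from $\mathbb Z^k$. A configuration with state $q$ and counter values $\vec z$ costs $l(q)\cdot\vec z$. Counters can hold a constant, or the number of occurrences of a stack symbol, so constant costs and stack costs are included.

Let $w=e_1\dots e_n$ be a path, i.e., a sequence of transitions. The total cost of the $n$ configurations from which they are taken is
$$\mathrm{Sum}(w)=\sum_{i<j}\beta(e_i,e_j),\qquad\text{where }\beta(e,e')=\mathrm{Gain}(e)\cdot l(\mathrm{source}(e')).$$
The *value* of a computation with path $e_1e_2\dots$ is $\liminf_n \mathrm{Sum}(e_1\dots e_n)/n$.

### 2.2 Decision problems

**Definition 1.** The *optimal value* of $\mathcal A$ is the infimum of the values of its computations. The *average-value problem* asks for a computation of value at most a given $\lambda\in\mathbb Q$. The *finite-value problem* asks for a computation of value less than $+\infty$.

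**Theorem 2.** *The optimal value of an integer-valued pushdown VASS belongs to $\mathbb Q\cup\{\pm\infty\}$ and is computable. If it is finite, then some computation attains it. Consequently, the average-value and the finite-value problems are decidable.*

A *quadratic cost* on words is a function $F(a_1\dots a_n)=\sum_{i<j}\beta(a_i,a_j)+\sum_i\ell(a_i)$, with rational $\beta$ and $\ell$.

**Theorem 3.** *Given a context-free language $L$ and a quadratic cost $F$, one can compute $\inf_{w\in L}F(w)$.*

Matrices of the Heisenberg group over $\mathbb Q$ multiply by the rule $(\vec a,\vec b,c)(\vec a',\vec b',c')=(\vec a+\vec a',\vec b+\vec b',c+c'+\vec a\cdot\vec b')$. So a rational linear function of the entries of a product is a quadratic cost plus a constant. Theorem 3 thus extends the half-space result of [6] from all products to any context-free set of products.

**Example 4.** Let $a$ increment and $b$ decrement a counter.

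(1) Take $L=\{a^nb^n\#\mid n\ge0\}^*$ and charge the counter at every step. A block costs $n^2$. Among the words with $m$ blocks and $m^2$ letters $a$, the only optimal one has $m$ blocks of equal length. A language $w_1^*\cdots w_d^*$ allows only boundedly many long blocks. Hence no finite family of templates contains an optimal word for every vector of letter counts.

(2) Take the grammar $S\to aSSb\mid c$, and charge only the letter $c$, with the counter value minus $K$. A word with $n$ letters $c$ costs at least $n(\log_2n-K)$, with equality for complete binary trees. The minimum is finite, but doubly exponential in the bit length of $K$.

### 2.3 Known results

A vector indexed by the productions of a grammar satisfies the *flow equations* if, according to it, every nonterminal is rewritten as often as it is produced. We use the following facts.

- **(F1)** The set of letter-count vectors of a context-free language is effectively semilinear [12].
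- **(F2)** Let $x$ count the productions in a forest of derivation trees. Let $x'$ be a vector of natural numbers with the same support as $x$, such that $x'-x$ satisfies the flow equations. Then $x'$ counts the productions in a forest with the same roots. This follows from [9, Theorem 3.1].
- **(F3)** It is decidable whether one quadratic inequality and finitely many linear inequalities, all with rational coefficients, have a common integer solution [7].
- **(F4)** The language of a Büchi pushdown automaton is effectively a finite union of sets $L_1L_2^\omega$, where $L_1,L_2$ are context-free and $\epsilon\notin L_2$ [5].
- **(F5)** It is decidable in the theory of the reals whether a rational form $x^TMx$, with $M$ symmetric, is non-negative for all $x\ge0$. Suppose that it is. By first-order optimality, $Mx\ge0$ at every zero $x\geq0$, and these zeros form the union, over all index sets $J$, of the rational cones
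$$\{x\ge0\mid x_i=0\text{ for }i\notin J,\ (Mx)_i=0\text{ for }i\in J\}.$$
In particular, if a zero satisfies some homogeneous rational linear inequalities, strict or not, then so does an integer zero.

**Organization.** Section 3 develops virtual pumps. Sections 4 and 5 prove Theorems 3 and 2, respectively. The full proofs of Lemmas 7 and 9 are in Section 7.

## 3 Virtual pumps

**The plan of the proof.** There are three ingredients.

- *Templates.* Virtual pumps add productions to a derivation tree without creating any structure, at a price $C$ per production. For each $C$, finitely many templates suffice to minimize the priced cost (Lemma 7). This gives computable lower bounds.
- *Bounded frames.* A way of pumping in which the quadratic term vanishes can be carried by a tree whose size does not depend on $C$ (Lemma 9).
- *Elimination.* Whatever virtual pumps achieve at every price, ordinary pumps achieve too (Theorem 10). Hence the lower bounds become exact.

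### 3.1 Trees and pumps

Let $G$ be a grammar with nonterminals $N$ and productions $P$. Every production is either binary, $X\to YY'$, or a leaf production. No nonterminal is useless. A *tree* is a derivation tree, rooted in the start symbol unless we say otherwise.

The *content* $\pi(t)\in\mathbb N^P$ of a tree $t$ counts its productions. Its size is $|t|=\|\pi(t)\|$, where $\|\cdot\|$ is the sum norm. Its *yield* is the sequence of unit vectors of its leaf productions.

Fix a rational bilinear form $\beta$ on $\mathbb R^P$ that ignores the coordinates of binary productions. Put $\omega(x,y)=\beta(x,y)-\beta(y,x)$. For a sequence of vectors $w=(y_1,\dots,y_n)$ with sum $y$, define
$$\mathrm{Area}(w)=\tfrac12\sum_{i<j}\omega(y_i,y_j),\qquad I(w)=\sum_{i<j}\beta(y_i,y_j)+\tfrac12\sum_i\beta(y_i,y_i).$$
Then $I(w)=\mathrm{Area}(w)+\frac12\beta(y,y)$. Replacing a factor of $w$ by one with the same sum changes $I$ by the difference of their areas. Reversing a sequence negates its area.

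We apply $I$ and $\mathrm{Area}$ to trees through their yields. On a grammar in Chomsky normal form, every quadratic cost can be written as $I(t)+\ell(\pi(t))$ with $\ell$ linear.

**Pumps.** A *pump at $X$* is a nonempty context whose root and hole are both labeled $X$. The subtrees to the left and to the right of the path to the hole form its *left* and *right forest*. Its *profile* $(U,V,S)$ consists of the contents of the left forest, of the right forest, and of that path. Its content is $U+V+S$. We write $a(p)$ for the sum of the areas of the two forests of $p$.

Composing pumps at $X$ adds their profiles. Let $\mathcal P_X$ be the closed convex cone generated by the profiles of pumps at $X$. By (F1), the profiles form a computable semilinear set, and $\mathcal P_X$ is a computable rational polyhedral cone.

**Virtual pumps.** A *circulation* is a non-negative solution of the flow equations. The content of a pump is a circulation. Fix a finite set $\mathcal H$ of nonzero integer circulations that generates all integer circulations under addition.

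A vector $\sigma\in\mathcal H$ is a *left virtual pump at $X$* if some pump at $X$ uses every production of $\mathrm{supp}(\sigma)$ in its left forest. It has profile $(\sigma,0,0)$ and content $\sigma$, and we put $a(\sigma)=0$. Inserting it above an $X$-node puts the single vector $\sigma$ directly before the yield of that node. Right virtual pumps are symmetric.

By (F2), any multiple of $\sigma$ can be added to the left forest of the witnessing pump. Therefore *profiles of virtual pumps belong to $\mathcal P_X$*.

An *extended tree* is a tree with virtual pumps inserted. They count towards its content and size. Let $\mathrm{Virt}(t)$ be the sum of their norms, and put
$$J_C(t)=I(t)+C\cdot\mathrm{Virt}(t)\qquad(C\in\mathbb N).$$

### 3.2 Frames and loadings

A *frame* is a tree $T$ with finitely many *slots*. A slot is a place directly above a node, where pumps can be inserted. Slots at the same node are ordered from top to bottom. Two slots are either *nested*, i.e., on one root path, or they lie in disjoint subtrees. Slot $i$ has the nonterminal $X_i$ of its node, and a left and a right position in the yield.

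Let $\xi$ assign a vector $\xi_i=(U_i,V_i,S_i)$ to every slot. The *polygon* of $\xi$ lists all $U_i$ and $V_i$ in the order of their positions. Let $\mathrm{Quad}_T(\xi)$ be $I$ of this polygon; it is a quadratic form in $\xi$. If we insert these vectors into the yield of $T$, then $I$ becomes $\mathrm{Quad}_T(\xi)+\mathrm{Lin}_T(\xi)+I(T)$, where $\mathrm{Lin}_T$ is linear.

A *loading* $r$ assigns to every slot $i$ a finite non-negative real combination of pumps and virtual pumps at $X_i$. It is *genuine* if it uses no virtual pumps. Its profile $\xi(r)$, its content $\pi(r)$, and the numbers $\mathrm{Virt}(r)$ and $a(r)$ are defined by linearity. Put
$$\mathrm{Quad}(r)=\mathrm{Quad}_T(\xi(r)),\qquad \mathrm{Slope}(r)=\mathrm{Lin}_T(\xi(r))+a(r).$$
A nonzero loading with $\mathrm{Quad}(r)=0$ is *balanced*.

A *template* $\tau$ is a frame with one designated pump or virtual pump in each slot. Its size is the total size of the frame and these pumps. A non-negative vector $x$ of multiplicities is a loading. If $x$ is integer, it also defines an extended tree $\tau(x)$, called an *instance*, and
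$$I(\tau(x))=\mathrm{Quad}(x)+\mathrm{Slope}(x)+I(T).\tag{1}$$

We call $G$ *non-negative* if $\mathrm{Quad}(r)\ge0$ for all genuine loadings $r$. By continuity, every $\mathrm{Quad}_T$ is then non-negative on $\prod_i\mathcal P_{X_i}$. In particular, $\mathrm{Quad}(r)\geq0$ for all loadings.

**Null directions.** Let $G$ be non-negative, and let $r$ be balanced with profile $\xi$. Let $\Phi_i$ be the smallest face of $\mathcal P_{X_i}$ that contains $\xi_i$, and put $W=\prod_i\mathrm{span}(\Phi_i)$. The form $\mathrm{Quad}_T$ is non-negative on $\prod_i\Phi_i$ and vanishes at its relative interior point $\xi$. So it is positive semidefinite on $W$. Its zeros in $W$ form a *linear subspace* $W_0$ that contains $\xi$. The spaces $W$ and $W_0$ depend only on the frame and the faces.

**Lemma 5.** *Let $r$ be a loading of a frame $T$.*

1. *If $r$ has integer coefficients, then its pumps can be inserted into $T$ so that the resulting extended tree $t$ satisfies $I(t)\le\mathrm{Quad}(r)+\mathrm{Slope}(r)+I(T)$.*
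2. *If $G$ is non-negative and $r$ is balanced, then there are extended trees $t_n$ with*
$$\pi(t_n)=n\pi(r)+O(1),\qquad \mathrm{Virt}(t_n)\le n\mathrm{Virt}(r),\qquad I(t_n)\le n\,\mathrm{Slope}(r)+O(1).$$

*Proof.* (1) Fill a slot with nested powers $p_1^{c_1}\cdots p_h^{c_h}$. The two inserted words have total area
$$\sum_k c_k\,a(p_k)+\tfrac12\sum_{k<m}c_kc_m\big(\omega(U_k,U_m)+\omega(V_m,V_k)\big).$$
Reversing the order of the pumps negates the second sum. Choose the order in which it is at most $0$.

(2) Round the coefficients of $nr$ down and apply (1). The rounding error in the profile is bounded and lies in $W$, while $\xi(r)\in W_0$. So the quadratic term is $O(1)$. ∎

**Lemma 6.** *Let $G$ be non-negative and $r$ balanced. Deleting from the frame a pump none of whose nodes carries a slot does not increase $\mathrm{Slope}(r)$. The same holds for a virtual pump, if we allow the frame to be an extended tree.*

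*Proof.* Let $\Delta$ be the contribution of that pump to $\mathrm{Lin}_T(\xi(r))$. Replace the pump by a new slot that holds it with coefficient $\varepsilon$. Then $\mathrm{Quad}=\varepsilon\Delta+O(\varepsilon^2)$, so $\Delta\ge0$. ∎

### 3.3 Finitely many templates

**Lemma 7.** *Given $G$, $\beta$ and $C$, one can compute a finite set $\mathcal T_C$ of templates with the following property. For every extended tree $t$, some instance $t'$ of a template in $\mathcal T_C$ satisfies $\pi(t')=\pi(t)$ and $J_C(t')\le J_C(t)$.*

*Proof ideas.* Pumps whose cost is concave in their multiplicity can be grouped in one place. A large side subtree without such pumps is so expensive that it pays to replace a part of it by virtual pumps. For branching recursion, this follows from the lemmas of König and Dickson. The full proof is in Section 7. ∎

From now on, $\lhd$ stands for either $<$ or $\le$. For a real linear function $\ell$ on $\mathbb R^P$, consider the condition
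$$\mathrm{Slope}(r)+\ell(\pi(r))+C\cdot\mathrm{Virt}(r)\ \lhd\ 0.\tag{$*_C$}$$

**Lemma 8.** *It is decidable whether $G$ is non-negative. If it is, then the following hold.*

1. *There is $K$ such that $I(t)\ge-K|t|$ for all extended trees $t$.*
2. *Let $t_n$ be extended trees and let $m_n\to\infty$. Suppose that $\pi(t_n)/m_n\to z\ne0$ and $\limsup J_C(t_n)/m_n\le s\in\mathbb R$. Then some template in $\mathcal T_C$ has a balanced loading $x$ with $\pi(x)=z$ and $\mathrm{Slope}(x)+C\,\mathrm{Virt}(x)\le s$.*
3. *For a rational polyhedral cone $\mathcal Z\subseteq\mathbb R^P$, one can compute a finite set $\mathrm{Gen}_C(\mathcal Z)$ of balanced integer loadings with content in $\mathcal Z$, such that the following holds for all $\ell$ and $\lhd$. If some balanced loading with content in $\mathcal Z$ satisfies $(*_C)$, then some member of $\mathrm{Gen}_C(\mathcal Z)$ does.*

*Proof.* Check whether $\mathrm{Quad}(x)\ge0$ for all templates in $\mathcal T_0$ and all $x\ge0$. If not, then $G$ is not non-negative. Otherwise, Lemma 7 and equation (1) give item 1. This bound excludes genuine integer loadings with $\mathrm{Quad}<0$, by Lemma 5(1) applied to their multiples. So $G$ is non-negative.

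For item 2, apply Lemma 7 and pass to a subsequence of instances $\tau(x_n)$ of one template such that $x_n/m_n\to x$. Since $\mathrm{Quad}(x_n)\ge0$, equation (1) gives $\mathrm{Slope}(x)+C\,\mathrm{Virt}(x)\le s$. It also gives $\mathrm{Quad}(x_n)=O(m_n)$, and hence $\mathrm{Quad}(x)=0$.

For item 3, intersect the cones of (F5), for all templates in $\mathcal T_C$, with the constraint $\pi(x)\in\mathcal Z$. Collect nonzero integer generators of the resulting cones. By Lemma 5(2) and item 2, a balanced loading with content in $\mathcal Z$ that satisfies $(*_C)$ can be replaced by one in these cones. Then one of the generators satisfies $(*_C)$. ∎

### 3.4 Elimination of virtual pumps

**Lemma 9.** *For a non-negative grammar one can compute a finite set of frames with the following property. Every balanced loading $r$ can be turned into a balanced loading of one of these frames, with the same content and no larger $\mathrm{Slope}+C\,\mathrm{Virt}$. The set does not depend on $C$. The transformation only rescales the combinations in individual slots, removes empty slots, and deletes pumps from the frame.*

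*Proof ideas.* If there are many slots, then some rescaling stays in $W_0$ and preserves the content. We follow it until a slot becomes empty. Lemma 6 then shrinks the frame. The full proof is in Section 7. ∎

The following theorem is the core of the paper.

**Theorem 10.** *Let $G$ be non-negative, $\mathcal Z$ a rational polyhedral cone, and $\ell$ a real linear function. Suppose that for every $C$ some balanced loading with content in $\mathcal Z$ satisfies $(*_C)$. Then some genuine balanced loading $r$ with content in $\mathcal Z$ satisfies $\mathrm{Slope}(r)+\ell(\pi(r))\lhd0$.*

*Proof.* The *side supports* of a loading are the sets $\mathrm{supp}(U_i)$ and $\mathrm{supp}(V_i)$ of its profile. Consider families $\mathcal S$ of subsets of $P$ that are closed under taking subsets. Such a family *suffices* if, for every $C$, the hypothesis is witnessed by a loading whose side supports all belong to $\mathcal S$. The family of all subsets suffices. Fix a minimal family $\mathcal S$ that suffices.

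Let $r_j$ be such a witness for $C=j$. By Lemma 9, we can restrict $j$ to an infinite set on which the following data are constant:

- the frame $T$;
- the faces $\Phi_i$;
- the side supports $D_{i,s}$ of the genuine part of $r_j$, where $i$ is a slot and $s\in\{\mathsf l,\mathsf r\}$ is a side.

Let $\mathcal S'\subseteq\mathcal S$ consist of all subsets of the sets $D_{i,s}$.

**Step 1: $\mathcal S'$ suffices.** We build a grammar $G'$ that generates the frame $T$ with its slots filled.

- Every node of $T$ becomes a nonterminal, with a copy of the production used at this node.
- For every slot $i$, there are three copies $X^i,X^{i,\mathsf l},X^{i,\mathsf r}$ of each nonterminal $X$. The *side copy* $(i,s)$ has the productions from $D_{i,s}$.
- Every binary production $X\to YY'$ gives $X^i\to Y^i\,Y'^{\,i,\mathsf r}$ and $X^i\to Y^{i,\mathsf l}\,Y'^{\,i}$.
- Slot $i$ is entered at $X_i^i$. It is left from $X_i^i$ by an exit production, whose children are a dummy leaf and the next slot or node below.
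- Every left virtual pump $\sigma$ at $X_i$ gives an *ordinary* production $X_i^i\to A_\sigma X_i^i$ and a leaf production for $A_\sigma$. Right virtual pumps are treated symmetrically. We call these pumps *old*.

Useless nonterminals are removed. Let $\rho$ be the linear map that sends copied productions to their originals, the leaf production of $A_\sigma$ to $\sigma$, and all other productions to $0$. Equip $G'$ with the form $\beta(\rho\,\cdot,\rho\,\cdot)$. Let $\mathrm{old}(z)$ be the total norm of the old pumps in a content $z$. It is a linear function.

A tree of $G'$ projects to an extended tree of $G$, with the same value of $I$ and at most proportional size. By Lemmas 8(1) and 5(1), $G'$ is non-negative. Each $r_j$ lifts to a genuine balanced loading of $G'$ with the same slope. Its content lies in $\mathcal Z'=\rho^{-1}(\mathcal Z)$, and $\mathrm{old}$ takes the value $\mathrm{Virt}(r_j)$ on it.

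Fix $C$. Apply Lemma 8(3) to $G'$ and the function $\ell\circ\rho+j\cdot\mathrm{old}$. For each $j$, we get $g\in\mathrm{Gen}_C(\mathcal Z')$ with
$$\mathrm{Slope}(g)+\ell(\rho\,\pi(g))+j\cdot\mathrm{old}(\pi(g))+C\,\mathrm{Virt}(g)\lhd0.$$
The set $\mathrm{Gen}_C(\mathcal Z')$ is finite, so one $g$ serves infinitely many $j$. For this $g$ we have $\mathrm{old}(\pi(g))=0$.

Now project $g$ to $G$. Its pumps project to pumps. Its virtual pumps project to sums of virtual pumps with the same total norm. Its frame may still contain old pumps, which we delete by Lemma 6. The result is balanced, has content in $\mathcal Z$, and satisfies $(*_C)$. Each side support of $g$ lies within a single side copy, so it projects into some $D_{i,s}$. Thus $\mathcal S'$ suffices, and by minimality $\mathcal S'=\mathcal S$.

**Step 2: absorbing the virtual pumps.** Let $r^\circ$ be one of the loadings $r_j$, and let $c>0$ be a lower bound on its positive coefficients. Fix an integer $M\ge(1+\mathrm{Virt}(r^\circ))/c$.

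Suppose that a virtual pump $\sigma$ occurs on side $s$ of slot $i$ in some $r_j$. Since $\mathcal S=\mathcal S'$, we have $\mathrm{supp}(\sigma)\subseteq D_{i',s'}$ for some $(i',s')$. Let $p_1,\dots,p_h$ be the ordinary pumps in slot $i'$ of $r^\circ$, and let $p$ be their composition. Its forest on side $s'$ has support $D_{i',s'}$. By (F2), there is a pump $p^+$ whose profile is that of $p$ with $M\sigma$ added on side $s'$.

An *exchange of amount $\varepsilon$* does the following:

- it lowers the coefficient of $\sigma$ in slot $i$ by $M\varepsilon$;
- it lowers the coefficient of each $p_k$ in slot $i'$ by $\varepsilon$;
- it adds $p^+$ to slot $i'$ with coefficient $\varepsilon$.

An exchange preserves the content. There are finitely many kinds of exchanges, so it changes the slope by $O(\varepsilon)$, uniformly in $j$. It changes the profile by $M\varepsilon\eta$, where $\eta$ has $-\sigma$ at position $(i,s)$ and $+\sigma$ at position $(i',s')$.

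We claim that $\eta\in W_0$. The profile of $\sigma$ lies in $\Phi_i$, because it is a summand of $\xi(r_j)_i$. Likewise, the profile of $p$ lies in $\Phi_{i'}$. For large $n$, removing $\sigma$ from side $s'$ of the profile of $p^n$ leaves the profile of a pump, by (F2). Since $\Phi_{i'}$ is a face, $\sigma$ placed on side $s'$ belongs to it. So $\eta\in W$. Finally, $\mathrm{Quad}_T(\eta)=I(\sigma,-\sigma)=0$.

Put $\theta=\mathrm{Virt}(r_j)$ and consider $r_j+\theta r^\circ$. Its profile lies in $W_0$. The coefficients of its virtual pumps sum to at most $\theta(1+\mathrm{Virt}(r^\circ))$. So exchanges of total amount at most $\theta c$ remove all of them, and no coefficient becomes negative.

The resulting loading $r$ is genuine and balanced. Its content is $\pi(r_j)+\theta\pi(r^\circ)\in\mathcal Z$. For a constant $K$ independent of $j$,
$$\mathrm{Slope}(r)+\ell(\pi(r))\le\mathrm{Slope}(r_j)+\ell(\pi(r_j))+K\,\mathrm{Virt}(r_j).$$
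For $j\ge K$, the right-hand side is $\lhd\,0$ by $(*_j)$. ∎

## 4 The total cost

*Proof of Theorem 3.* The empty language and the empty word are handled separately. We take a grammar in Chomsky normal form and minimize $I(t)+\ell(\pi(t))$ over its trees.

If the grammar is not non-negative, the infimum is $-\infty$ by Lemma 5(1). Assume that it is non-negative. Call $C$ *safe* if $\mathrm{Slope}(r)+\ell(\pi(r))+C\,\mathrm{Virt}(r)\ge0$ for all balanced loadings $r$. By Lemma 8(3), safety is decidable. Every number above a safe one is safe.

For a safe $C$, we can compute the minimum $\mu_C$ of $J_C(t)+\ell(\pi(t))$ over extended trees. By Lemma 7, it suffices to consider a single template. Its cost has the form $x^TMx+h\cdot x+\text{const}$. The form is non-negative for $x\ge0$, and $h\cdot d\ge0$ for each of its zeros $d\ge0$.

Such a function is bounded below for $x\geq0$. This is the criterion of Eaves [8], and we recall the argument. If there is no zero $d\ne0$, then the function tends to infinity. Otherwise $Md\ge0$, so subtracting a multiple of $d$ from $x$ until a coordinate vanishes does not increase the function. Induction on the number of variables concludes.

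The values at integer points have a common denominator. So repeated use of (F3) finds the minimum.

We now run two searches in parallel.

1. Search for a genuine balanced integer loading with $\mathrm{Slope}(r)+\ell(\pi(r))<0$. If there is one, the infimum is $-\infty$ by Lemma 5(1).
2. Search for a safe $C$ and an ordinary tree of cost $\mu_C$. If there is such a pair, the infimum is $\mu_C$.

Suppose that the first search never succeeds. By (F5), no such loading exists with real coefficients either. By Theorem 10, some $C_0$ is safe. For $C\ge C_0$, every extended tree with a virtual pump has priced cost at least $\mu_{C_0}+C-C_0$. For large $C$, this exceeds the cost of a fixed ordinary tree. Then $\mu_C$ is attained by an ordinary tree, and the second search succeeds. ∎

## 5 The long-run average

### 5.1 Reduction to loadings

By (F4), the paths of computations form a finite union of sets $L_1L_2^\omega$. Fix a grammar in Chomsky normal form for each $L_2$. A path is *fair* for $(L_1,L_2)$ if it has a factorization $h\,w_1w_2\cdots$, with $h\in L_1$ and $w_i\in L_2$, and derivations of the $w_i$ that use every production of this grammar infinitely often.

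Replace each pair by all pairs $(L_1L_2^*,L_2')$, where $L_2'$ is generated by a subset of the productions. Discard the pairs with an empty language. Now every path of a computation is fair for some pair, and every word in each $L_1L_2^\omega$ is still such a path.

Fix a pair $(L_1,L_2)$. Let $G$ be a grammar in Chomsky normal form for the nonempty prefixes of words in $L_2^*$. A content determines a vector of transition counts, and we extend $\beta$ bilinearly to both kinds of vectors. Let $\mathrm{len}(z)$ be the number of leaves in a content $z$. It is positive on nonzero circulations. If a tree $t$ derives $w$, then $\mathrm{Sum}(w)=I(t)+\ell_0(\pi(t))$ for a fixed linear function $\ell_0$.

**If $G$ is not non-negative,** then there are $\varepsilon>0$ and arbitrarily long words $w$ of $G$ with $\mathrm{Sum}(w)\le-\varepsilon|w|^2$. After any history in $L_1L_2^*$, appending such a word makes the partial average as low as we wish. We complete it to a word in $L_2^*$ and repeat. This yields a computation of value $-\infty$.

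**Assume that $G$ is non-negative.** Put
$$\mathcal Z=\{z\mid\beta(c,z)\le0\text{ for the vector }c\text{ of every word in }L_2\}.$$
By (F1), this is a computable rational polyhedral cone. Call a loading *admissible* if it is genuine and balanced, and its content lies in $\mathcal Z$. For an admissible $r$ and the vector $y$ of a word in $L_1$, define
$$\mathrm{val}(y,r)=\frac{\mathrm{Slope}(r)+\ell_0(\pi(r))+\beta(y,\pi(r))}{\mathrm{len}(\pi(r))}.$$

**Lemma 11.**

1. *For all such $y$ and $r$, some path in $L_1L_2^\omega$ has value at most $\mathrm{val}(y,r)$.*
2. *For every fair path of value $\lambda<+\infty$, there are such $y$ and $r$ with $\mathrm{val}(y,r)\le\lambda$.*

*Proof.* (1) Let $h$ consist of a word in $L_1$ with vector $y$, followed by any word in $L_2^*$. Since $\pi(r)\in\mathcal Z$, the vector $y'$ of $h$ satisfies $\beta(y',\pi(r))\le\beta(y,\pi(r))$. Let $u_n$ be the words derived by the trees of Lemma 5(2). Then
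$$\limsup_n\ \mathrm{Sum}(hu_n)/|hu_n|\le\mathrm{val}(y,r).$$
In round $m$, append a word $u_n$ that brings the partial average below $\mathrm{val}(y,r)+1/m$, and complete it to a word in $L_2^*$.

(2) Let the path be $h\,w_1w_2\cdots$, and let $y$ be the vector of $h$. By Lemma 8(1), $\mathrm{Sum}(u)\ge-K|u|$ for some $K$ and all words $u$ of $G$. So $\lambda$ is finite.

Choose prefixes $u_n$ of $w_1w_2\cdots$ along which the limit inferior is attained. We may assume that their trees $t_n$ satisfy $\pi(t_n)/|u_n|\to z$. Then $\mathrm{len}(z)=1$ and
$$\mathrm{Sum}(u_n)/|u_n|\to\lambda-\beta(y,z).$$

We show that $z\in\mathcal Z$. Let $c$ be the vector of a word in $L_2$, and let $k\in\mathbb N$. By fairness, the derivation of a long enough prefix $w_1\cdots w_m$ uses every production as often as we wish. Apply (F2) to the natural grammar for $L_2^*$. It gives a word in $L_2^*$ whose vector is that of $w_1\cdots w_m$ minus $kc$.

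Substitute this word for the prefix $w_1\cdots w_m$ of $u_n$. We obtain words of $G$ whose averages tend to $\lambda-\beta(y,z)-k\beta(c,z)$. This limit is at least $-K$ for every $k$. Hence $\beta(c,z)\le0$.

Put $\ell=\ell_0+\beta(y,\cdot)-\lambda\,\mathrm{len}$. For every $C$, Lemma 8(2) gives a balanced loading with content $z$ that satisfies $(*_C)$ with $\le$. Theorem 10 gives an admissible $r$ with $\mathrm{val}(y,r)\le\lambda$. ∎

### 5.2 Summary

*Proof of Theorem 2.* If the grammar of some pair is not non-negative, the optimal value is $-\infty$. Otherwise, by Lemma 11, it is the minimum over all pairs of $v=\inf_{y,r}\mathrm{val}(y,r)$. It remains to compute $v$, and to show that a finite $v$ is rational and attained. By (F1), the vectors $y$ form a finite union of linear sets, each with a base and finitely many periods.

*Step 1.* Decide whether an admissible loading exists. By Lemma 9, it suffices to consider finitely many frames $T$. By (F5), the coefficients can be taken to be integers. Then each slot has the profile of a single pump, or zero, and these profiles form a semilinear set. The conditions are $\mathrm{Quad}_T(\xi)\le0$, $\xi\ne0$, and that the content lies in $\mathcal Z$. So (F3) applies. If there is no admissible loading, then $v=+\infty$.

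*Step 2.* In the same way, decide whether $\beta(p,\pi(r))<0$ for some period $p$ and some admissible $r$. If so, then $v=-\infty$. Otherwise, periods never lower $\mathrm{val}$. Then $v$ is the least of the numbers $v_b=\inf_r\mathrm{val}(b,r)$, where $b$ ranges over the bases.

*Step 3.* Fix a base $b$, and put
$$v_{b,C}=\min_{g\in\mathrm{Gen}_C(\mathcal Z)}\frac{\mathrm{Slope}(g)+\ell_0(\pi(g))+\beta(b,\pi(g))+C\,\mathrm{Virt}(g)}{\mathrm{len}(\pi(g))}.$$
By Lemma 8(3), this is a computable rational number, and $v_{b,C}\le v_b$. In particular, $v_b$ is finite.

We apply Theorem 10 twice, with $\ell=\ell_0+\beta(b,\cdot)-v_b\,\mathrm{len}$.

- If $v_{b,C}<v_b$ held for all $C$, the strict version would give an admissible $r$ with $\mathrm{val}(b,r)<v_b$, which is impossible. So $v_{b,C}=v_b$ for some $C$, and $v_b$ is rational.
- The non-strict version gives an admissible $r$ with $\mathrm{val}(b,r)=v_b$. By (F5), we can choose it with integer coefficients.

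Hence we can enumerate numbers $C$ and admissible integer loadings $r$ until $v_{b,C}=\mathrm{val}(b,r)$. This common value is $v_b$. By Lemma 11(1), a finite optimal value is attained. ∎

The algorithms use unbounded searches, and the argument does not cover constraints on the final counter values.

**Open question 12.** What is the complexity of the average-value problem for integer-valued pushdown VASS?

**Open question 13.** Does Theorem 3 remain true under additional linear constraints on the letter counts?

## 6 Conclusion

Recursion destroys the finite description of optimal paths that underlies the analysis of integer-valued VASS in [2]. Nevertheless, the optimal long-run average and the optimal total cost are computable. Priced virtual pumps restore a finite description, and a finite price makes the resulting bounds exact. Open questions 12 and 13 remain for future work.

## 7 Full proofs of selected lemmas

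In this section, "bounded" means bounded by a number computable from the given data.

### 7.1 Lateral subtrees

Consider the graph on $N$ with edges from $X$ to $Y$ and to $Y'$ for each production $X\to YY'$. A *component* is a strongly connected component of this graph. It is *branching* if it contains all three nonterminals of some binary production.

A child of an $X$-node, together with its subtree, is *lateral* if its sibling's nonterminal is in the component of $X$, or if this component is branching.

Given some marked nodes of a tree, the *trunk* is the least set of nodes that contains the root and the marked nodes, and is closed under taking parents and non-lateral children. Every subtree that hangs off the trunk is lateral.

**Lemma 14.**

1. *Let $s$ be a lateral left subtree of an $X$-node. Every $\sigma\in\mathcal H$ supported on productions reachable from the root of $s$ is a left virtual pump at $X$. The symmetric statement holds on the right. If the component of $X$ is branching, both statements hold for all productions reachable from $X$.*
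2. *With $k$ marked nodes, the trunk is covered by at most $(k+1)(|N|+1)2^{|N|}$ root paths.*
3. *If the root of $s$ is in a non-branching component, then every lateral proper subtree of $s$ is rooted in a strictly lower component.*

*Proof.* (1) Let $e$ be one of these productions. If the sibling is in the component of $X$, derive $e$ in the left child and return to $X$ through the sibling. If the component is branching, go from $X$ to a production with both children in the component, and do the same there. This gives a pump at $X$ with $e$ in its left forest. Compose these pumps over all $e$.

(2) If both children of a node are non-lateral, then both are in lower components. So the nodes reachable from a given node through non-lateral children are covered by $2^{|N|}$ paths. A path to a marked node passes by a non-lateral child only when it leaves a component. This happens at most $|N|$ times.

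(3) A lateral child of a node in this component has its sibling in the component. Since the component is not branching, the child itself lies outside it. ∎

### 7.2 Proof of Lemma 7

**Transfers.** Write the current extended tree as an instance $\tau(x)$ of some template. Let $d$ be an integer direction that moves pumps between slots, preserving the content and $\mathrm{Virt}$. If $\mathrm{Quad}(d)\le0$, then $J_C$ is concave along $d$ by (1). So we can move everything in one of the two directions without increasing $J_C$. We use this in two situations.

**(T1)** The same pump or virtual pump sits in two nested slots. Up to sign, the polygon of $d$ is $(U,-U,-V,V)$, so $\mathrm{Quad}(d)=0$.

**(T2)** A *pattern* is a list of pumps or virtual pumps in slots, together with the order of their positions. Its *area* is the area of its polygon. Suppose that the same pattern sits in two disjoint subtrees, with one common multiplicity in each. The polygon of $d$ is the polygon of the pattern followed by its negative. So $\mathrm{Quad}(d)$ is twice the area of the pattern.

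A single pump is a pattern of area $\frac12\omega(U,V)$. Hence any two slots that hold the same pump with $\omega(U,V)\le0$, or the same virtual pump, can be merged.

**Claim A.** *Consider a template with at most $k$ slots and with pumps of size at most $m$. Mark the nodes that carry slots, and suppose that all subtrees hanging off the trunk have size at most $m$. Then each instance can be replaced by an instance of a template of bounded size, with the same root and content, no larger $J_C$, and no new virtual pumps.*

By Lemma 14(2), the marked nodes and the branching points cut the trunk into boundedly many unbranched segments. Suppose that a segment has $|N|+1$ consecutive nodes without slots. Two of them have the same nonterminal and delimit a pump of size at most $|N|(m+1)$. Move this pump from the frame into a new slot. If the segment has another slot with the same pump, merge the two by (T1).

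The frame shrinks at each step. At the end, each segment has boundedly many slots, and at most $|N|$ consecutive nodes without a slot. This proves Claim A.

**Claim B.** *One can compute $m$ such that every lateral subtree $s$ of a frame, with $|s|>m$ and without slots, contains a lateral subtree $s'$, possibly $s$ itself, to which one of the following applies.*

- **(R1)** *$s'$ can be replaced by a smaller tree with the same root nonterminal, together with virtual pumps inserted next to its yield, above $s'$ or above its parent. The content is preserved and $J_C$ does not increase.*
- **(R2)** *$s'$ contains a pump of size at most $m$ with $\omega(U,V)\le0$.*
- **(R3)** *The root of $s'$ is in a non-branching component. Moreover, $s'$ can be replaced by a tree with the same root and content and no larger area, which contains a pattern of ordinary pumps of total size at most $m$ and of area at most $0$.*

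We use induction on the component $\mathcal C$ of the root of $s$. Let $m_0\ge1$ work for all lower components. We may assume that every lateral subtree of $s$ rooted in a lower component has size at most $m_0$.

*The non-branching case.* By Lemma 14(3) and Claim A, we can replace $s$ by an instance $\tau(x)$, where $\tau$ comes from a computable finite set of templates without virtual pumps. Let $A_\tau(x)$ be the area of the polygon of $x$. It is a rational quadratic form.

For each $\tau$ and each set $J$ of slots, decide whether $A_\tau$ is positive on all nonzero $x\ge0$ supported in $J$. If it is not, compute a nonzero integer vector $d_{\tau,J}\ge0$ supported in $J$ with $A_\tau(d_{\tau,J})\le0$. Such a vector exists by density of the rationals or by (F5). Let $K$ exceed all entries of these vectors, and put $J=\{i\mid x_i\ge K\}$.

If $d_{\tau,J}$ exists, then $d_{\tau,J}\le x$. The corresponding powers of the pumps form a pattern as in (R3).

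Otherwise, $\mathrm{Area}(\tau(x))\ge c\|x\|^2-c'(\|x\|+1)$ for computable $c,c'>0$. Replace $\tau(x)$ by $\tau(0)$, together with virtual pumps of total content $\pi(x)$ placed above the parent. This is allowed by Lemma 14(1). Order these pumps so that their own sequence has area at most $0$. The new area plus the price is $O(\|x\|+1)$, with a computable constant. So (R1) applies once $|s|$ exceeds a computable bound.

*The branching case.* All children of nodes in $\mathcal C$ are lateral. Call a tree rooted in $\mathcal C$ *irreducible* if it satisfies the following conditions.

- Its subtrees rooted outside $\mathcal C$ have size at most $m_0$.
- It contains no pump with $\omega(U,V)\le0$.
- No subtree rooted in $\mathcal C$ admits (R1) with a single left virtual pump placed directly above it.

Irreducibility is decidable, and it is inherited by subtrees rooted in $\mathcal C$. We show that there are only finitely many irreducible trees.

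Suppose not. Descending to the larger child and applying König's lemma, we obtain irreducible trees $s_0,s_1,\dots$, all rooted in $\mathcal C$, such that $s_i$ is a child of the root of $s_{i+1}$ and $|s_{i+1}|\le2|s_i|+1$.

Let $P_\infty$ be the set of productions whose number of occurrences in $s_i$ is unbounded. Let $\mathcal H_\infty$ consist of the vectors in $\mathcal H$ supported in $P_\infty$. Choose $i_0$ such that $s_{i_0}$ already contains all occurrences of the other productions, and uses each production of $P_\infty$ more often than any vector in $\mathcal H$ does. By (F2), for each $\sigma\in\mathcal H_\infty$ there is a tree $s^\sigma$ with the same root as $s_{i_0}$ and with content $\pi(s_{i_0})-\sigma$.

For $i\ge i_0$, let $U_i$ be the content of the forest in $s_i$ to the left of $s_{i_0}$. Replace $s_{i_0}$ by $s^\sigma$, and insert $\sigma$ as a left virtual pump above $s_i$. This is allowed by Lemma 14(1). It changes the area by $c_\sigma-\omega(U_i,\sigma)$, where $c_\sigma$ does not depend on $i$. Irreducibility therefore gives
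$$\omega(U_i,\sigma)<c_\sigma+C\|\sigma\|\qquad\text{for all }i\ge i_0\text{ and }\sigma\in\mathcal H_\infty.$$

The numbers $\omega(U_i,\sigma)$ have a common denominator and are bounded above. By Dickson's lemma, there are $j>i\ge i_0$ such that $s_i$ and $s_j$ have the same root nonterminal and $\omega(U_j-U_i,\sigma)\le0$ for all $\sigma\in\mathcal H_\infty$.

The context between these two roots is a pump. Its profile $(U,V,S)$ has $U=U_j-U_i$. Its content is an integer circulation supported in $P_\infty$, and hence a sum of vectors from $\mathcal H_\infty$. It follows that
$$\omega(U,V)=\omega(U,U+V+S)\le0,$$
which contradicts irreducibility.

We can thus find, by search, a number $m'\ge m_0$ such that no irreducible tree has size in $(m',2m'+1]$. Every $s$ with $|s|>m'$ has a subtree whose size is in this range. That subtree is rooted in $\mathcal C$ and is not irreducible. So (R1) or (R2) applies with $m=2m'+1$. This proves Claim B.

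**The transformation.** We maintain the extended tree as an instance of a template whose slots are divided into *groups*. The slots of a group have a common multiplicity. There is at most one group of each of the following finitely many types:

- a virtual pump;
- a pump as in (R2);
- a pattern as in (R3), together with the root nonterminal $Y$ of a subtree that contains the group.

Initially, we put the virtual pumps of $t$ into slots and merge equal ones.

Mark the nodes that carry slots. While a subtree of size greater than $m$ hangs off the trunk, apply Claim B to it. Move the virtual pumps, the pump or the pattern obtained into new slots. Merge each new group with the existing group of its type, if there is one, and delete the emptied slots.

For the first two kinds of types, merging is always possible. For the third, (T2) requires the two subtrees to be disjoint. The root of the older subtree has remained on the trunk, so it is still labeled $Y$. The subtree $s'$ had no slots, so it does not contain the older subtree. It is not properly contained in it either, by Lemma 14(3), since both have root $Y$. So they are disjoint.

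Each round shrinks the frame, preserves the content, and does not increase $J_C$. When the process stops, the number of slots is bounded and Claim A applies. We let $\mathcal T_C$ consist of all templates up to the resulting size bound. ∎

### 7.3 Proof of Lemma 9

Remove the empty slots, and let $\xi$, $\Phi_i$ and $W_0$ be as in Section 3.2. A *dependency* is a nonzero real vector $(\delta_i)$ such that $(\delta_i\xi_i)_i$ belongs to $W_0$ and has total content zero.

Given a dependency, multiply the combination in slot $i$ by $1+\varepsilon\delta_i$. The loading stays balanced and keeps its content, while $\mathrm{Slope}+C\,\mathrm{Virt}$ is affine in $\varepsilon$. The entries $\delta_i$ take both signs. So we can empty a slot without increasing this quantity. We repeat this until there is no dependency, and we show that the number of slots is then bounded.

The *class* of slot $i$ is the pair $(X_i,\Phi_i)$. There are boundedly many classes.

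*Slots on one path.* Let $i$ and $j$ be nested slots of the same class, and let $\eta\in\mathrm{span}(\Phi_i)$. The vector with $\eta$ in slot $i$ and $-\eta$ in slot $j$ lies in $W_0$, by the computation in (T1). So, modulo $W_0$, we can move all vectors of one class on a path into a single slot. A linear relation among the $\xi_i$ in these slots therefore gives a dependency. Hence every root path has at most $3|P|$ slots of each class.

*Slots in lateral subtrees.* Let $s$ be a lateral subtree of the frame. Let $\xi_s$ be the restriction of $\xi$ to the slots of $s$, and let $A_s$ be the area of its polygon. We claim that $A_s\le0$.

The content of $\xi_s$ is a circulation supported on productions reachable from the root of $s$. By Lemma 14(1), it is a non-negative combination of virtual pumps at the parent, on the side of $s$. Empty the slots of $s$, and put this combination into a new lowest slot at the parent. This replaces a factor of the polygon by its sum, so $\mathrm{Quad}$ becomes $-A_s$. Non-negativity gives $A_s\le0$.

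Consider the minimal lateral subtrees that contain a slot. They are pairwise disjoint. The slots of such a subtree lie on its own trunk, taken without marks. By Lemma 14(2) and the bound for paths, it has boundedly many slots. So these subtrees have boundedly many *shapes*, where a shape records the classes of the slots and the order of their positions.

Let $s\neq s'$ have the same shape. The vector with $\xi_s$ in $s$ and $-\xi_s$ in $s'$ belongs to $W$. By the computation in (T2), $\mathrm{Quad}_T$ takes the value $2A_s\le0$ on it. Since $\mathrm{Quad}_T$ is positive semidefinite on $W$, this vector lies in $W_0$.

So, modulo $W_0$, all the vectors $\xi_s$ of one shape can be moved into one subtree. A linear relation among them gives a dependency, with a common factor $\delta_s$ for all slots of $s$. Hence there are boundedly many minimal subtrees.

Mark their roots. A subtree that hangs off the resulting trunk is lateral and contains no minimal one, so it has no slots. Thus all slots lie on the trunk. By Lemma 14(2) and the bound for paths, their number is bounded.

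*The frame.* Finally, use Lemma 6 to delete pumps without slots for as long as possible. Afterwards, every subtree without slots has height at most $|N|$. The root paths to the slots form boundedly many unbranched segments without slots, and no nonterminal repeats within such a segment. So the frame has bounded size, and none of these bounds depends on $C$. ∎
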